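# Stability and threshold of the anomaly-induced bounce with the $R^2$-term, and the duration of subsequent inflation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The trace anomaly of radiation can stop the contraction of the Universe. Silva, Oliveira and Shapiro found numerically that bounces survive the addition of the Starobinsky $R^2$-term, and left their stability open. We treat this model analytically, for all spatially flat, homogeneous and isotropic initial data. Every solution either collapses in a finite time or eventually expands forever, and every nonsingular solution is nonlinearly stable. A single threshold separates the bounce from direct collapse. At high radiation density, every bounce leading to eternal expansion produces more than $10^6\sqrt{\rho_{\max}}/M_P^2$ e-folds of Starobinsky inflation. It also requires a deflation obeying the same bound, so the $R^2$-term removes the trans-Planckian bounce of an ordinary hot Universe. At low density there is no such obstruction. For any density, the number of e-folds diverges at the threshold with the universal exponent $\sqrt{2/3}$.

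## 1. Introduction

One way to avoid the initial singularity is to let the expansion start from a bounce (see [1] for reviews). An economical mechanism was proposed in [2]. The trace anomaly multiplies the energy density of radiation by a logarithm of the scale factor, and the contraction stops when this density vanishes. With the couplings of QED, this happens only after the density has passed far above the Planck scale.

Silva, Oliveira and Shapiro [3] supplemented the model with the large $R^2$-term of Starobinsky [4], aiming at a trans-Planckian bounce followed by inflation. They obtained bounces numerically for several choices of initial data. Three questions remained: whether these solutions are stable, which contracting Universes bounce, and how much inflation follows. The later work [5] gives a covariant local form of the model without the $R^2$-term and does not address them.

There is a large related literature. Cosmology with curvature-squared terms goes back to [6], and solutions driven by the vacuum anomaly were studied in [7]. Global phase portraits of $R+R^2$ gravity, in vacuum and with a perfect fluid, were constructed in [8]. A passage from a bounce to $R^2$ inflation was considered in a different model in [9].

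The closest analytic result is due to Ivanov and Vernov [10]. They integrated pure $R^2$ gravity with traceless radiation. For negative density, they found the condition for a bounce and the unstable separatrix $H=1/t$. Their solution rests on the equation $\Box R=0$, which is broken by both the Einstein term and the anomaly. Without these terms the density cannot change sign and inflation does not end.

We keep both terms and prove the following. Items (iii) and (iv) assume $\Lambda=0$.

- **(i)** Every solution has finitely many turning points and ends either in eternal expansion or in a collapse. The nonsingular solutions form a nonempty open set, and each of them is Lyapunov stable for all times.
- **(ii)** For each value of $H<0$ at the instant when the density vanishes, there is exactly one critical value of $\dot H$ above which the Universe bounces.
- **(iii)** At high density, each bounce leading to eternal expansion gives at least the number of e-folds (26), and the order of this bound is optimal. As a consequence, a hot contraction starting from low curvature cannot bounce at such densities.
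- **(iv)** At a distance $\Delta$ above the threshold, the minimal scale factor is $\Delta^{1/\sqrt6+o(1)}$ and the number of e-folds is $\Delta^{-\sqrt{2/3}+o(1)}$.

Sect. 2 introduces the model and the identities we need. Statements (i)–(iv) are derived in Sects. 3–6, in this order. Sect. 7 discusses their meaning and limitations.

## 2. Anomaly-induced action with the $R^2$-term

We use the signature $(+,-,-,-)$ and $M_P^2=1/G$. The action considered in [3] is

$$
\Gamma=\int d^4x\sqrt{-g}\,\Big[-\frac{R+2\Lambda}{16\pi G}+a_4R^2\Big]-\frac{\beta g^2}{4}\int d^4x\sqrt{-\bar g}\,\bar F^2\sigma , \tag{1}
$$

where $g_{\mu\nu}=a^2\bar g_{\mu\nu}$, $a=e^{\sigma}$, and $\bar g_{\mu\nu}$ is flat. We assume $a_4>0$, $\Lambda\ge0$ and a constant $\beta g^2\bar F^2>0$. Numerical values refer to $a_4=5\times10^8$.

Let $H=\dot\sigma$ and $r=\dot H+2H^2=-R/6$. The fourth-order equation for $\sigma$ given in [3] becomes

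$$
\ddot r+3H\dot r+M^2\Big(r-\frac{2\Lambda}{3}\Big)=\frac{B}{a^4},\qquad M^2=\frac{M_P^2}{96\pi a_4},\qquad B=\frac{\beta g^2\bar F^2}{288\,a_4}. \tag{2}
$$

It is invariant under time reversal. Multiplying it by $2a^4H$ and integrating, we get the Friedmann equation

$$
2H\ddot H-\dot H^2+6H^2\dot H+M^2H^2=U,\qquad U=\frac{C_0+2B\sigma}{a^4}+\frac{M^2\Lambda}{3}. \tag{3}
$$

Its left side also equals $2H\dot r-r\dot H+M^2H^2$. The constant $C_0$ is fixed by the initial data, and $\rho=36a_4U$ is the total energy density.

The function $W=a^4U$ is increasing and has a single zero $a_*$. This is the point where the model without the $R^2$-term bounces. Define $H_*=B^{1/4}/a_*$ and $m=M/H_*$. For $\Lambda=0$, the density peaks at $a=e^{1/4}a_*$ with the value $\rho_{\max}=18a_4H_*^4/e$. Hence

$$
\frac1{m^2}=\frac{\sqrt{512\pi^2e\,a_4\,\rho_{\max}}}{M_P^2}\approx2.6\times10^6\,\frac{\sqrt{\rho_{\max}}}{M_P^2}. \tag{4}
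$$

Unless stated otherwise, we rescale $a$ and $t$ so that $a_*=H_*=1$. Then $M=m$, $B=1$, and

$$
W=2\sigma+\lambda(a^4-1),\qquad \lambda=m^2\Lambda/3. \tag{5}
$$

At a zero of $H$, Eq. (3) gives $\dot H^2=-U$. Therefore $H$ can vanish only at $a\le1$.

### 2.1 Other forms of the dynamic equations

Subscripts $\sigma,\eta,\tau,v$ denote derivatives, and $C$ denotes positive constants that may change from line to line. Direct differentiation with the use of (2) and (3) gives

$$
J=a^3(\dot r+m^2H):\qquad \dot J=a^3(m^2H^2+2\lambda)+\frac1a>0, \tag{6}
$$

$$
E=\ddot H+3H\dot H+m^2H:\qquad 2HE=\dot H^2+m^2H^2+U,\qquad \dot E=-3\dot H^2+\tfrac12U_\sigma, \tag{7}
$$

$$
Q=3H^2+2\dot H:\qquad Q_\sigma=-m^2+\frac{\dot H^2+U}{H^2}. \tag{8}
$$

Where $H\neq0$ we also use the variables familiar from the early literature [4, 6],

$$
\xi=a^3,\qquad f=\xi|H|^{3/2},\qquad q=f'=\frac{df}{d\xi}=\frac{r}{2\sqrt{|H|}}. \tag{9}
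$$

For either sign of $H$, Eq. (3) turns into

$$
f''=\frac{\xi^{-2/3}}{12}\big(Wf^{-5/3}-m^2f^{-1/3}\big). \tag{10}
$$

In particular, $f$ is strictly concave for $\xi\le1$. For small $a$ it is convenient to set $\tau=-\ln\xi$ and $v=f/\sqrt\xi=|\dot a|^{3/2}$. Then

$$
v_{\tau\tau}=\Phi(\tau,v)=\frac v4+\frac1{12}\big(Wv^{-5/3}-m^2e^{-2\tau/3}v^{-1/3}\big). \tag{11}
$$

For $\tau\ge0$, the derivative $\Phi_v$ exceeds $1/4$ and decreases with $v$.

## 3. Global behavior and stability analysis

### 3.1 Eternal expansion

Suppose that $a>1$ and $H>0$ at some instant. Then $H$ stays positive. By (7), $E_\sigma\le U_\sigma/(2H)$ and $1/(2H)\le E/U$. Since $U_\sigma<0$ for $\sigma>\frac14+\frac\lambda2$, the positive function $E$ is bounded.

Eq. (7) also gives

$$
\frac{U}{2E}\le H\le\frac{2E}{m^2},\qquad |\dot H|\le\frac Em . \tag{12}
$$

Thus $H$, $\dot H$, $\ddot H$ and, by (2), $\dddot H$ are bounded. The solution exists for all later times, and the lower bound in (12) forces $a\to\infty$.

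Integrating the last relation in (7), we find $\int^\infty\dot H^2dt<\infty$. Barbalat's lemma states that if a function has a finite limit and a uniformly continuous derivative, this derivative tends to zero. Applying it twice gives $\dot H,\ddot H\to0$. Then (3) yields $H\to H_\Lambda=\sqrt{\Lambda/3}$.

### 3.2 Collapse

Now suppose that $a>1$ and $H>0$ never hold together. Then $a$ is bounded in the future. In conformal time $\eta$, the function $\omega=a(r+m^2)$ obeys

$$
a_{\eta\eta}=a^3r=a^2(\omega-m^2a),\qquad \omega_{\eta\eta}=a^3r^2+\frac1a+2\lambda a^3. \tag{13}
$$

Let the maximal solution end at $\eta_+$. We first show that $a$ eventually decreases to zero.

If $\eta_+=\infty$, the bound $\omega_{\eta\eta}\ge1/\sup a$ gives $\omega\to+\infty$. Then $a$ is eventually strictly convex and, being bounded, has $a_\eta<0$. Its limit is zero, since otherwise $a_{\eta\eta}\to\infty$.

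If $\eta_+<\infty$, the convex function $\omega$ tends to a finite limit or to $+\infty$. Hence $a_{\eta\eta}$ is bounded below, and $a_\eta$ also tends to a finite limit or to $+\infty$. The latter is impossible, because expansion takes place only at $a\le1$, where $f=|a_\eta|^{3/2}$ is concave. So $a$ has a limit and $a^3r$ is absolutely integrable.

Suppose this limit is positive. Writing $a^3r^2=(a^2r)(\omega-m^2a)$, we see that $\omega$ solves a linear equation with integrable coefficients. Then $\omega$ and $\omega_\eta$ have finite limits and the solution extends, which is a contradiction. Thus $a\to0$.

If $\omega\to+\infty$, then $a$ is strictly convex near $\eta_+$, and so $a_\eta<0$ there. If $\omega$ is bounded, the linear equation $a_{\eta\eta}=(a^2r)a$ has a bounded coefficient. Then $a$ and $a_\eta$ cannot vanish together, and again $a_\eta<0$ near $\eta_+$.

In this last contraction $f$ is positive and concave, so it has a finite limit $f(0)\ge0$. If $f(0)>0$, then $a\dot a$ tends to a negative constant, and $a\propto(t_s-t)^{1/2}$ near a finite time $t_s$.

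We call the case $f(0)=0$ *critical*. Set $V=(2\tau/9)^{3/8}$ and $d=v-V$. Since $W=-\frac23\tau+O(1)$, we have $\Phi(\tau,V)-V_{\tau\tau}\to0$. Consequently,

$$
d_{\tau\tau}=c(\tau)\,d+o(1),\qquad c>\tfrac14,\qquad d=o(e^{\tau/2}).
$$

Choose $T$ such that the $o(1)$ term is smaller than $\epsilon$ in magnitude for $\tau\geq T$. For any $\epsilon'>0$, the functions

$$
Y=\pm d-4\epsilon-|d(T)|e^{-(\tau-T)/2}-\epsilon'e^{\tau/2}
$$

are negative at $T$ and at infinity. They satisfy $Y_{\tau\tau}>Y/4$ wherever $Y>0$, so they have no positive maximum. Letting $\epsilon'\to0$ and then $\epsilon\to0$, we obtain

$$
v-(2\tau/9)^{3/8}\to0,\qquad\text{and hence}\qquad \dot a^4\sim\tfrac23|\ln a| . \tag{14}
$$

Thus the critical collapse also takes a finite time.

We conclude that *a solution expands forever if $a>a_*$ and $H>0$ hold at some instant, and otherwise reaches $a=0$ in a finite time.* The time-reversed statement describes the past. Since $H$ is analytic and nonzero near both ends, it has finitely many zeros.

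### 3.3 Nonsingular solutions

Call a solution nonsingular if it collapses in neither direction of time. Such a solution contains a bounce. It is causally geodesically complete, because $t$ covers the real line and $a$ has a positive minimum.

To construct examples, suppose that $H\ge0$, $\ddot a>0$ and $J\ge0$ at $t_0$. By (6), $r+m^2\sigma$ increases afterwards. At the first zero of $A=\ddot a/a=r-H^2$ we have

$$
0\ge\dot A=Ja^{-3}-m^2H+2H^3,
$$

so that $r=H^2<m^2/2$ there. The number of e-folds of accelerated expansion after $t_0$, possibly infinite, therefore satisfies

$$
N>\frac{r(t_0)}{M^2}-\frac12 . \tag{15}
$$

For instance, the data used in Fig. 3 of [3] are $H=10^{-4}$, $\dot H=10^{-2}$, $\ddot H=0$ in Planck units. They give $N>1.5\times10^9$.

Take now $H=\ddot H=0$ at $a=e^{-\delta}<1$, with $\dot H=\sqrt{-U}\ge\sqrt{2\delta}\,e^{2\delta}$. If $m^4<2e^{4\delta}/\delta$, then $r$ stays positive up to $a=1$. Since $d(a\dot a)/dt=a^2r$, the Universe passes this point with $H>0$. The solution is time-symmetric, and hence nonsingular. The condition holds for every $m$ when $\delta$ is small, and for every $\delta$ when $m^4<8e$.

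The effective Newton constant $G/(1+2r/m^2)$ is positive along these solutions. Indeed, for $a\ge1$, Eq. (3) gives

$$
2H\dot r=U+r^2>0\qquad\text{at}\qquad r=-m^2/2, \tag{16}
$$

so $r$ cannot descend to this value during the expansion.

### 3.4 Nonlinear stability

Consider any nonsingular solution and perturb all four initial data $(\sigma,H,\dot H,\ddot H)$. Since this changes $a_*$, we use the original units in this subsection. The conditions $U>0$, $H>0$ are open, and so is their time reverse. Hence nearby solutions are nonsingular.

The function $L=E-M^2H_\Lambda$ satisfies

$$
2HL=\dot H^2+M^2(H-H_\Lambda)^2+\big(U-M^2H_\Lambda^2\big). \tag{17}
$$

By Sect. 3.1, for any $\epsilon>0$ there is a time $T$ at which $H>0$, $U_\sigma<0$ and $L<\epsilon$. Sufficiently close solutions obey the same inequalities at $T$. For all of them, at later times the last bracket in (17) is positive and $L$ decreases. Therefore

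$$
\dot H^2+M^2(H-H_\Lambda)^2\le2\epsilon H\qquad\text{for all } t\ge T .
$$

The quantity $\ddot H=L-3H\dot H-M^2(H-H_\Lambda)$ is then small as well. The remote past is treated by time reversal, and the remaining finite interval by continuous dependence on the data.

Thus *sufficiently small perturbations of a nonsingular solution change $H$, $\dot H$ and $\ddot H$ arbitrarily little, uniformly on $-\infty<t<\infty$.*

For $\Lambda>0$ the same is true of $\sigma$. In the variables $(H,r,\dot r,a^{-4})$, the eigenvalues at the de Sitter point are $-4H_\Lambda$ (twice) and the roots of $s^2+3H_\Lambda s+M^2$. This point is exponentially stable, so the tails of $\int|H-H_\Lambda|\,dt$ are uniformly small.

## 4. Threshold of the bounce

Consider a Universe that arrives at $a=1$ with $H=-h<0$ and $\dot H=z$. Then

$$
f(1)=h^{3/2},\qquad q(1)=h^{3/2}+\frac{z}{2\sqrt h}. \tag{18}
$$

For $\xi<1$, Eq. (10) has the form $f''=-P(\xi,f)$, where $P$ is positive and decreasing in $f$. We follow $f$ toward smaller $\xi$. Either it vanishes at some $\xi_b>0$, or $f(0)=0$, or $f(0)>0$.

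The first case is a regular bounce. By Sect. 3.2, a contraction that never stops ends at $a=0$. So $\xi_b$ is reached at a regular instant, with $H=0$ and $\dot H=\sqrt{-U}>0$.

Fix $h$ and compare two solutions with initial slopes $q_1<q_2$. The difference $f_1-f_2$ is convex while it is positive. Hence, as long as $f_2>0$,

$$
f_1-f_2\ge(q_2-q_1)(1-\xi).
$$

The three cases are therefore ordered by the slope, and at most one slope is critical.

The set of bouncing slopes is open, since the zero of $H$ is simple. It contains all $q(1)\ge f(1)$, because a strictly concave function lies below its tangent.

The set of slopes with $f(0)>0$ is also open. Indeed, for $f$ bounded away from zero, $P$ has a Lipschitz constant that is integrable on $(0,1)$. Gronwall's inequality then gives continuous dependence up to $\xi=0$.

To see that this second set is nonempty, choose $K$ so large that

$$
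\int_0^1P\big(\xi,K(1-\xi)\big)\,d\xi<K .
$$

The integral converges because $W$ vanishes linearly at $\xi=1$. Let $q(1)\le-2K$. As long as $f'\le-K$ we have $f\ge K(1-\xi)$, and so $f'$ changes by less than $K$. Thus $f'<-K$ throughout, and $f(0)>0$.

Two disjoint nonempty open sets cannot cover the line. Hence *for each $h>0$ there is a unique $z_c(h)<0$ such that the Universe bounces for $z>z_c$, collapses according to (14) for $z=z_c$, and collapses as $(t_s-t)^{1/2}$ for $z<z_c$.* Whether a bounce is followed by eternal expansion is decided by the criterion of Sect. 3.2.

From now on we set $\Lambda=0$, so that $W=\frac23\ln\xi$. To locate the threshold, introduce

$$
\chi=f-\xi\max(q,0)\le f .
$$

Let $f$ vanish at $\xi_b\in[0,1)$ and be positive on $(\xi_b,1]$. As $\xi$ grows, $\chi$ increases while $q>0$, with $\chi'=-\xi f''$, and decreases afterwards. Suppose its maximum $\chi_m$ is positive. Where $\chi$ and $q$ are both positive,

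$$
\chi^{5/3}\chi'\le\frac1{18}\xi^{1/3}|\ln\xi|+\frac{m^2}{12}\xi^{1/3}\chi_m^{4/3}.
$$

Using $\int_0^1\xi^{1/3}|\ln\xi|\,d\xi=9/16$, we find $\chi_m^{8/3}\le\frac1{12}+\frac{m^2}{6}\chi_m^{4/3}$. Therefore

$$
\chi(1)\le h_0^{3/2},\qquad h_0^2=\frac1{\sqrt{12}}+\frac{m^2}{6}. \tag{19}
$$

For $h>h_0$, this shows that the critical solution has $q(1)>0$ and

$$
-2h_0^{3/2}\sqrt h\le z_c(h)<0 . \tag{20}
$$

In particular, a Universe arriving with $h>h_0$ and with the radiation law $\dot H=-2H^2$ collapses.

## 5. Starobinsky inflation after the bounce

### 5.1 Duration and slow roll

Suppose that $H>0$ and $\ddot a>0$ at some $\sigma_1\ge0$. Let $\sigma_e$ be the first later zero of $\ddot a$, and put $n=\sigma_e-\sigma_1$. The index 1 refers to $\sigma_1$. We shall prove that

$$
\frac{Q_1}{m^2}-\frac13\;\le\;n\;\le\;\frac4{m^2}\Big(q_1+\frac29\,\dot a_1^{-5/2}\Big)^{4/3}. \tag{21}
$$

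During acceleration, $\dot a\ge\dot a_1$ and $H^{3/2}<2q$. Eq. (10) reads $4q_\sigma=UH^{-5/2}-m^2H^{-1/2}$. It follows that the positive function

$$
\tilde q=q+\tfrac12\dot a_1^{-5/2}\int_\sigma^\infty se^{-3s/2}ds
$$

satisfies $\tilde q_\sigma\le-\frac14m^2(2\tilde q)^{-1/3}$. Integration gives $m^2n\le3\cdot2^{1/3}\tilde q_1^{4/3}$, which implies the upper bound. In particular, inflation ends.

For the lower bound, use $2A=Q-H^2$. At $\sigma_e$ we have $0\ge2A_\sigma=3H^2-m^2+U/H^2$, and so $Q=H^2\le m^2/3$. Since $Q+m^2\sigma$ increases by (8), the lower bound follows.

Next we identify this stage with Starobinsky inflation. Assume in addition that $n\geq1$, $\sigma_1\ge1$, and $U\le m^2H^2$ at $\sigma_1$. The last inequality persists, because $U/H^2=2\sigma e^{-2\sigma}/\dot a^2$ decreases. For $y=\dot H/H^2$ and $Z=H^2(\dot H+m^2/6)$, Eq. (3) gives

$$
y_\sigma=-3y-\frac32y^2+\frac{U-m^2H^2}{2H^4},\qquad
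Z_\sigma=-\Big(3-\frac52y+\frac{m^2}{12H^2}\Big)Z+\frac{m^4}{72}+\frac U2 .
$$

The first equation implies $y\le2/(e^{3(\sigma-\sigma_1)}-1)$. Hence, for $x=\sigma-\sigma_1-1\ge0$, the bracket in the second equation exceeds 2.

At $x=0$ we have $|y|\le1$, and (21) gives $H^2\le Q\le m^2(n-\frac23)$. Thus $|Z|\le m^4n^2$ there, and $U\le m^4ne^{-3x}$ afterwards. Integrating the linear equation for $Z$, we get

$$
|Z|\le m^4\Big[\frac1{144}+\Big(n^2+\frac n2\Big)e^{-2x}\Big].
$$

In the original units, this yields

$$
\Big|\dot H+\frac{M^2}6\Big|<\frac{M^4}{100H^2}\qquad\text{for}\qquad\sigma_1+5+\ln n\le\sigma\le\sigma_e . \tag{22}
$$

This is the Starobinsky slow-roll law, with an explicit error.

### 5.2 Bounce at high density

Let $m\le1/40$, which by (4) covers all $\rho_{\max}\ge4\times10^{-7}M_P^4$. Take any solution that has a zero of $H$ and eventually expands forever. We follow it from the last zero of $H$ and estimate $Q$ at $\xi=16$.

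The bound (19) holds, trivially so if this zero lies at $a=1$. For $\xi>1$ we have $\chi'\le0$ where $q<0$. Where $q$ and $\chi$ are positive, $\chi'\le\frac{m^2}{12}\xi^{1/3}\chi^{-1/3}$. On $[1,16]$ this gives

$$
\max(\chi,0)^{4/3}\le h_0^2+\frac{m^2}{12}(16^{4/3}-1)<0.291<0.4^{4/3}.
$$

Consequently,

$$
f\le0.4+\xi\max(q,0),\qquad1\le\xi\le16 . \tag{23}
$$

In particular, $f$ increases wherever it exceeds $0.4$. With $u=f/\xi$ we have $Q=u^{1/3}(4q-u)$, and $\ddot a>0$ means $2q>u$. There are two cases.

*a) $f(16)\ge4$.* At $\xi=16$ we have $u\ge1/4$ and $q\ge u-0.025$. Hence $2q>u$ and $Q\ge u^{1/3}(3u-0.1)>0.409$.

*b) $f(16)<4$.* Then $f<4$ on $[2,16]$. On this interval $\xi^{-2/3}\ln\xi$ is smallest at the endpoints, where its values coincide. Eq. (10) gives

$$
f^{5/3}f''\ge\frac{2^{-2/3}\ln2-6m^2}{18}>0.024 . \tag{24}
$$

While $q<0$ we have $f\le0.4$ and $f''>0.11$. Positivity of $f$ then requires $0.055(\xi-2)^2\le0.4$. So the first point $\xi_0\geq2$ with $q\ge0$ satisfies $\xi_0<4.7$.

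By (24), $(f^{8/3})''>0.064$, and therefore $f(16)^{8/3}>0.032\cdot11.3^2>4$. Also by (24), the function $I=q^2+0.072f^{-2/3}$ is nondecreasing on $[\xi_0,16]$.

At $\xi_0$ we have $f\le0.4+2q$, because either $\xi_0=2$ or $q=0$. We bound the convex function $(0.4+2q)^{-2/3}$ from below by its tangent at $q=0.1$ and obtain

$$
I\ge q^2+0.1237-0.225\,q>0.111 .
$$

At $\xi=16$ it follows that $q^2>0.111-0.072/\sqrt2$. Thus $q>0.245$, while $0.105<u<0.25$. Hence $2q>u$ and $Q>u^{1/3}(0.98-u)$. The last function is concave and exceeds $0.41$ at both ends of the range of $u$.

In both cases,

$$
\ddot a>0\quad\text{and}\quad Q>0.409\qquad\text{at}\quad a^3=16 . \tag{25}
$$

Inserting this in (21), we find that *every such bounce, whatever its initial data, is followed by an inflation with*

$$
N>\frac{0.4}{m^2}>10^6\,\frac{\sqrt{\rho_{\max}}}{M_P^2}. \tag{26}
$$

At $\xi=16$ we have $\dot a>1/2$, so $U\le m^2H^2$ is reached within $O(\ln m^{-1})$ further e-folds. Thus (22) holds for all but the first $O(\ln N)$ e-folds counted from this point.

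The order of (26) cannot be improved. By Sect. 4 and time reversal, the solution with $H=1$, $\dot H=0$ at $a=1$ comes from a bounce. For this solution, (21) gives $3/m^2-1/3\le n<5.3/m^2$.

### 5.3 Consequences for the contraction phase

Reversing time in (26), we see that for $m\le1/40$ a Universe contracting from $a>a_*$ can bounce only after more than $0.4/m^2$ e-folds of deflation, that is, of contraction with $\ddot a>0$.

To express this in terms of initial data, define the low-curvature domain

$$
\mathcal D:\qquad-2M\le H<0,\qquad|\dot H|\le M^2 .
$$

Let the Universe start in $\mathcal D$ at $\sigma=\ell\ge1$. Here $\ell=4\rho a^4/(\beta g^2\bar F^2)$ is the initial ratio of the radiation density to its anomalous trace.

In $\mathcal D$ we have $Q\le14m^2$. If the contraction ever stops, (8) and (25) give $Q>0.409-m^2\ell$ at the initial instant. Since $0.009/m^2>14$, a bounce requires

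$$
\ell>\frac{0.4}{m^2}>10^6\,\frac{\sqrt{\rho_{\max}}}{M_P^2}. \tag{27}
$$

*If $m\le1/40$ and $1\le\ell\le0.4/m^2$, every solution starting in $\mathcal D$ collapses without a bounce.* Without the $R^2$-term, a Universe with the same radiation content bounces at $a_*$.

For a hot conducting Universe, Ref. [2] estimates $\ell=3/(2\pi\beta g^2)$, which is about $300$ in QED. A trans-Planckian bounce would need $\ell>10^6$.

Even when (27) holds, few initial data bounce. Eq. (10) preserves the area element $df\,dq=\frac34a^3\,dH\,d\dot H$, so we can estimate their area at $a=1$. Solutions arriving there with $H=0$ form a one-parameter family and do not contribute.

For the other bouncing solutions, Sect. 4 gives $q>-2K$ and $\chi\le0.4$ at $a=1$, with $K$ independent of $m\le1/40$. Together with (8) and (18), this means

$$
z\ge-C\sqrt h,\qquad 3h^2+2z\le m^2(\ell+14).
$$

Since $m^2\ell>0.4$, this region has area at most $Cm^3\ell^{3/2}$. The area of $\mathcal D$ is $4m^3$. The bouncing fraction of $\mathcal D$ is therefore at most

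$$
C\,\ell^{3/2}e^{-3\ell}, \tag{28}
$$

with an absolute constant $C$. The exponential factor has the same origin as the one found for inflation by Gibbons and Turok [11].

## 6. Critical scaling near the threshold

We now show that a long inflation does not always need a long deflation. Fix arbitrary $m>0$ and $h>0$, and take $z=z_c(h)+\Delta$ with $\Delta\to0^+$. Constants in this section may depend on $m$ and $h$. As in critical gravitational collapse [12], the scaling comes from the growing mode of the critical solution.

### 6.1 Depth of the bounce

Let $v_c$ be the critical solution and $D=v_c-v$. From (11) and (18),

$$
D_{\tau\tau}=c(\tau)D,\qquad\Phi_v(\tau,v_c)\le c\le\Phi_v(\tau,v),\qquad D(0)=0,\qquad D_\tau(0)=\frac{\Delta}{2\sqrt h}.
$$

By (14), $|W|v_c^{-8/3}\to3$. So both $\Phi_v(\tau,v_c)$ and $\Phi_v(\tau,v_c-1)$ tend to

$$
\gamma^2=\frac14+\frac5{12}=\frac23 .
$$

Given a small $\epsilon>0$, choose $T$ such that for $\tau\ge T$ both lie between $(\gamma-\epsilon)^2$ and $(\gamma+\epsilon)^2$, and $v_c>2$. For small $\Delta$, the values $D(T)$ and $D_\tau(T)$ are bounded above and below by positive multiples of $\Delta$.

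Comparison with equations with constant coefficients now gives two bounds. First, $D\ge C^{-1}\Delta e^{(\gamma-\epsilon)\tau}$ from $T$ up to the bounce point $\tau_b$. Second, $D\le C\Delta e^{(\gamma+\epsilon)\tau}$ as long as $D\le1$.

At the bounce, $D=v_c(\tau_b)$ lies between $2$ and $C\tau_b^{3/8}$. It follows that $\gamma\tau_b/\ln(1/\Delta)\to1$, or

$$
a_b=e^{-\tau_b/3}=\Delta^{1/\sqrt6+o(1)} . \tag{29}
$$

### 6.2 Number of e-folds

Let $N$ be the number of e-folds from the bounce to the first zero of $\ddot a$. On both sides of the bounce, (6) reads

$$
dJ=\tfrac13\big(m^2e^{-2\tau/3}v^{2/3}+v^{-2/3}\big)\,|d\tau| . \tag{30}
$$

The incoming value of $J$ at $a=1$ stays bounded as $\Delta\to0$. During the contraction $v\le v_c$, and $\int^\infty v_c^{-2/3}d\tau$ diverges. Hence $J>0$ at the bounce for small $\Delta$. Then (15) gives

$$
N>\frac{r_b}{m^2}-\frac12,\qquad r_b=\frac{\sqrt{2\tau_b/3}}{a_b^2}. \tag{31}
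$$

In particular, the expansion passes $a=1$. Since the solution also comes from $a>1$, it is nonsingular and has exactly one bounce.

For the upper bound, choose $0<v_0<\min v_c$ so small that $\Phi<0$ whenever $v\le v_0$ and $\tau\ge1$. For small $\Delta$, the incoming branch first reaches $v_0$ at some $\tau>1$. From there it is concave and decreases to zero.

On the outgoing branch, $r\ge r_b-m^2\tau_b/3\ge r_b/2$ up to $a=1$. Integrating $(a^4H^2)_\sigma=2a^4r$, we find $\dot a^2\ge\frac{15}{16}r_ba_b^2\to\infty$ at $a=2a_b$. Thus $v$ returns to $v_0$ at an instant $t_2$ with $a<2a_b$, and it is concave in $\tau$ until then.

On each of these two arcs $v$ lies above its chord, so $\int v^{-2/3}|d\tau|\le3v_0^{-2/3}\tau_b$. On the rest of the incoming branch, $v_0\le v\le v_c$. Eq. (30) therefore gives $J(t_2)=O(\tau_b)$.

The Friedmann equation can be written as

$$
2\dot aJ=W+a^2\ddot a^2-\dot a^4+m^2a^2\dot a^2 .
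$$

At $t_2$, where $\dot a=v_0^{2/3}$, it yields $a\ddot a=O(\tau_b^{1/2})$. Hence

$$
q(t_2)=\frac{a\ddot a+\dot a^2}{2a^{3/2}\dot a^{1/2}}\le C\,\tau_b^{1/2}a_b^{-3/2}.
$$

Between $t_2$ and $a=1$, the slope $q$ decreases and $\dot a$ increases. Applying (21) at $a=1$, we obtain $N\le C\tau_b^{2/3}a_b^{-2}$. Together with (29) and (31), this proves

$$
N=\Delta^{-\sqrt{2/3}+o(1)} . \tag{32}
$$

*The exponents in (29) and (32) do not depend on $a_4$, on the beta function, on the amount of radiation, or on $h$.*

Since $\dot a\to\infty$ at $\sigma=1$, the law (22) holds for all but the first $O(\ln N)$ e-folds. If $h>h_0$, then $q(1)>0$, and by concavity $r>0$ on the incoming branch. So $r>0$ whenever $a\le1$, and by (16) the effective Newton constant is positive at all times.

By (32), the interval of $\dot H$ adjacent to the threshold that gives more than $N$ e-folds has width $N^{-\sqrt{3/2}+o(1)}$. The required tuning is thus a power of $N$. A different power law was found by Page [13] for nonsingular cosmologies with a massive scalar field.

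### 6.3 Contraction from low curvature

At low density, these bounces can be reached from $\mathcal D$. Let $m\ge2$, which corresponds to $\rho_{\max}\lesssim9\times10^{-15}M_P^4$, and take $h=m/2>h_0$. By (20), $-m^2/2<z<0$ for small $\Delta$.

Reverse time, so that the past becomes an expansion starting at $a=1$ with $E<m^3/2$ and $Q>-m^2/4$. For $0\le\sigma\le1/4$, Eq. (8) gives $Q>-m^2/2$. Integrating $(a^3H^2)_\sigma=a^3Q$, we find on this interval

$$
H^2>m^2\Big(\frac5{12}e^{-3/4}-\frac16\Big)>\frac{m^2}{36}.
$$

The function $U$ grows only on this interval, up to the value $1/(2e)$. Hence $E<m^3/2+3/(2em)<m^3$ for all $\sigma\ge0$.

By (12), *the whole contraction down to $a_*$ stays in $\mathcal D$, while the inflation after the bounce becomes arbitrarily long as $\Delta\to0$.* For $m\le1/40$, Eq. (25) excludes any bounce after such a contraction.

## 7. Conclusions and discussions

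The stability question raised in [3] has a positive answer in the flat homogeneous and isotropic sector. Nonsingular solutions exist for all $a_4>0$, $\beta g^2\bar F^2>0$ and $\Lambda\ge0$. They form an open set, and each of them is stable for all times. The open set can nevertheless be very thin, as (28) shows.

The effect of the $R^2$-term depends on the peak density. At high density it guarantees Starobinsky inflation after every bounce that leads to eternal expansion. It also makes the bounce inaccessible to a hot Universe contracting from low curvature, so it does not cure the trans-Planckian problem of [2]. At low density, a low-curvature contraction can bounce and then inflate for as long as desired, at the cost of the power-law tuning (32).

These results concern the action (1) as it stands. It omits the vacuum part of the anomaly, the mass terms and particle production. It also applies the one-loop logarithm at $a<a_*$, where the density is negative. We have not treated anisotropic or inhomogeneous perturbations, which require a covariant formulation such as that of [5]. Whether a realistic gauge theory can provide a sufficiently low $\rho_{\max}$ also remains open.
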